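\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
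\newcommand{\fF}{\mathfrak F}
\newcommand{\oF}{\overline F}
\newcommand{\wV}{\widetilde{\mathcal V}}
\DeclareMathOperator{\Pic}{Pic}

\title[Toroidal compactifications without stable pairs]
{Toroidal compactifications of moduli spaces of K3 surfaces without a family of stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every degree $2d$ we construct projective toroidal compactifications of the moduli space $F_{2d}$ of polarized K3 surfaces, with only quotient singularities, over which the universal surface does not extend to a family of KSBA stable pairs for any choice of divisor. We do the same for all moduli spaces of lattice polarized K3 surfaces of dimension at least $14$, and for those of K3 surfaces with a nonsymplectic involution of dimension at least $12$. In dimension $10$ the statement is false.
\end{abstract}

\maketitle
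\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $M$ be a primitive hyperbolic sublattice of the K3 lattice and let $T=M^\perp$, a lattice of signature $(2,n)$. Complex $M$-polarized K3 surfaces are parameterized by an $n$-dimensional arithmetic quotient $F=\Gamma\backslash\bD$. The main examples are the spaces $F_{2d}$ of polarized K3 surfaces, for which $n=19$, and the $75$ spaces of K3 surfaces with a nonsymplectic involution.

A fan $\fF$ defines a toroidal compactification $\oF^{\fF}$ \cite{AMRT}. A choice of an ample divisor $R$ on the generic surface $X$ defines a compactification $\oF^R$ by KSBA stable pairs $(X,\epsilon R)$. The first has a transparent local structure, and the second has a universal family. For principally polarized abelian varieties the two are matched, up to normalization, by the second Voronoi fan and the theta divisor \cite{Ale02}.

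For K3 surfaces the comparison was made explicitly in degree $2$ by Alexeev, Engel and Thompson \cite{AET}, for elliptic surfaces by Alexeev, Brunyate and Engel \cite{ABE}, and for surfaces with an involution by Alexeev and Engel \cite{AE22}. In $48$ of the cases of \cite{AE22}, the toroidal compactification for the Coxeter fan maps onto $\oF^R$. By \cite{AE23}, the normalization of $\oF^R$ is semitoroidal whenever $R$ is recognizable, and such divisors exist in all degrees; see also \cite{Oda22}. So each $F_{2d}$ has some toroidal compactification over which a family of stable pairs extends.

All of these works begin with a divisor and then find a fan. We are interested in the opposite direction.

\begin{problem}\label{prob}
Given a projective toroidal compactification $\oF^\fF$, find a divisor $R$ for which the rational map $\oF^\fF\dashrightarrow\oF^R$ is a morphism.
\end{problem}

If this is possible, we say that $\oF^\fF$ \emph{carries stable pairs}. We allow $R$ to have any degree and to be defined only after adding a level structure, see Definition~\ref{def:carries}. This asks for much less than an isomorphism with the normalization of $\oF^R$. The property passes to refinements of $\fF$, and one could expect it to hold for every simplicial fan with small enough cones. It does not. Consider the condition
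\begin{itemize}
\item[(E)] $n\ge11$, and for some primitive isotropic plane $J\subset T$ the negative definite lattice $J^\perp/J$ contains the root lattice $E_6$.
\end{itemize}
It holds whenever $n\ge14$, in particular for every $F_{2d}$, and for all the spaces of K3 surfaces with a nonsymplectic involution with $n\ge12$ (Lemma~\ref{lem:E}).

\begin{theorem}\label{thm:main}
Assume \textup{(E)}. There exists a projective simplicial fan $\fF$ such that $\oF^\fF$ does not carry stable pairs. It can be obtained from any projective fan by star subdivisions and an arbitrarily small perturbation of the polarization function.
\end{theorem}

We reduce this to the corresponding statement for the Baily--Borel compactification.

\begin{theorem}\label{thm:bb}
Assume \textup{(E)}. Then $\oF^{\rm BB}$ does not carry stable pairs.
\end{theorem}

Both theorems fail for a lattice with $n=10$ which satisfies the rest of (E).

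The reduction has a local and a global part. Locally, a family of stable K3 pairs cannot vary along a Type III stratum which is a weighted projective space of dimension at least $4$. A single such stratum is no obstacle, because it can usually be contracted. Globally, we distribute such strata over the boundary so that contracting them forces the contraction of the entire Type III boundary. The fan is built first, and it excludes all divisors at once.

\medskip

We do not characterize the fans which carry stable pairs. Our fans are simplicial, and we do not know whether they can be chosen regular. The theorem also says nothing about extending the universal surface without a divisor; for Kulikov models over bases of higher dimension, see \cite{Eng26}.

\medskip

The paper is organized as follows. In Section~\ref{sec:compact} we set up the two kinds of compactifications and list the properties of stable families that we use. In Section~\ref{sec:bb} we prove Theorem~\ref{thm:bb}.

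In Section~\ref{sec:rigid} we study families of anticanonical pairs over $\bP^k$. The moduli of these pairs were described via mirror symmetry by Alexeev, Arg\"uz and Bousseau \cite{AAB}; we use only a vanishing theorem and intersection theory. In Section~\ref{sec:strata} we apply the result to toroidal strata.

In Section~\ref{sec:fans} we construct the fans and prove Theorem~\ref{thm:main}. Section~\ref{sec:example} contains the example with $n=10$.

\section{Compactifications of moduli of K3 surfaces}\label{sec:compact}

\subsection{Toroidal compactifications}\label{sec:toroidal}

References for this material are \cite{AMRT} and \cite{AE23}. For a primitive isotropic line $I=\bZ e\subset T$, the lattice $N=I^\perp/I$ is hyperbolic of rank $n$. Let $\cC\subset N_\bR$ be its positive cone and let $\Gamma_I$ be the group by which the stabilizer of $I$ acts on $\cC$. It has finite covolume in the hyperbolic space $\bP\cC$.

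A \emph{fan} $\fF$ is a $\Gamma$-invariant collection of rational polyhedral decompositions of the rational closures of the cones $\cC$, with finitely many orbits of cones. It is \emph{projective} if it has a polarization function $\varphi$. This is an invariant, positive, rational, concave function whose domains of linearity are the maximal cones, and whose values on the isotropic rays define a divisor supported on the Type II boundary. Then $\oF^\fF$ is projective, and $\fF$ is the normal fan of
\begin{equation}\label{eq:Pi}
\Pi=\{y\in N_\bR\mid y\cdot v\ge\varphi(v)\ \text{for all rays } v\text{ of }\fF\}.
\end{equation}
Equivariant star subdivisions preserve projectivity.

A cone $\sigma$ meeting $\cC$ defines a complete toric variety $B_\sigma$, whose fan is the star of $\sigma$. It has a finite morphism to the fiber of $\oF^\fF\to\oF^{\rm BB}$ over the $0$-cusp $I$, and we call it a \emph{Type III stratum}.

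\begin{definition}
The stratum $B_\sigma$ is of \emph{simplex type} if its fan has exactly $k+1$ rays, where $k=\dim B_\sigma$.
\end{definition}

For a projective fan this means that the face of $\Pi$ dual to $\sigma$ is a $k$-simplex. A stratum of simplex type receives a finite toric morphism from $\bP^k$.

\begin{lemma}\label{lem:E}
Condition \textup{(E)} holds if $n\ge14$, and also if $M$ is $2$-elementary and $n\ge12$.
\end{lemma}
\begin{proof}
If $n\ge14$ then the discriminant group of $T$ has at most $6$ generators and $T$ has rank at least $16$. So $T\simeq E_8\oplus T'$ by \cite[1.13.5]{Nik79}. The lattice $T'$ has signature $(2,n-8)$ and contains an isotropic plane by Meyer's theorem, applied twice. If $M$ is $2$-elementary and $n=12$ or $13$, then by Nikulin's classification $T$ is the sum of one of $U^2$, $U\oplus U(2)$, $U(2)^2$ and one of $E_7\oplus A_1^3$, $E_8\oplus A_1^2$, $E_8\oplus A_1^3$; cf.~\cite[Sec.~5]{AE22}.
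\end{proof}

\subsection{Stable pair compactifications}\label{sec:ksba}

Let $L\in M$ be a vector with $L^2>0$, and let $\Gamma'\subset\Gamma$ be a neat subgroup of finite index acting trivially on the discriminant group. Over $F'=\Gamma'\backslash\bD$ there is a family of K3 surfaces with $ADE$ singularities on which $L$ is ample. A \emph{polarizing divisor} $R$ is a rational section of the bundle of linear systems $|L|$.

For a fixed $0<\epsilon\ll1$, all pairs $(X,\epsilon R)$ with $R\in|L|$ and all their stable limits are parameterized by a proper Deligne--Mumford stack $\cP$ with a projective coarse space $P$. The limits have trivial dualizing sheaf \cite[Sec.~3]{AET}, \cite{Kol23}. A polarizing divisor gives a rational map $\phi_R\colon F'\dashrightarrow P$.

\begin{definition}\label{def:carries}
The compactification $\oF^\fF$, resp.~$\oF^{\rm BB}$, \emph{carries stable pairs} if for some $\Gamma'$, $L$ and $R$ the map $\phi_R$ extends to a morphism on $\overline{F'}{}^{\fF}$, resp.~on $\overline{F'}{}^{\rm BB}$.
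\end{definition}

After a base change, the stable model of a one-parameter degeneration is a crepant contraction of a Kulikov model \cite[Sec.~3]{AE23}. Hence its central fiber $X_0$ has the following properties.
\begin{enumerate}
\item[(I)] If the periods converge in $F'$, then $X_0$ is a K3 surface with $ADE$ singularities.
\item[(II)] If they converge to a point of a $1$-cusp, then $X_0$ has no cusps or degenerate cusps.
\item[(III)] If they converge to a $0$-cusp, then each component of the normalization of $X_0$, with its conductor, is crepant birational to a smooth rational surface with an anticanonical cycle.
\end{enumerate}

\subsection{Stable families over a smooth base}\label{sec:families}

Let $\pi\colon(\cX,\Delta)\to B$ be a projective morphism to a smooth variety.

\begin{enumerate}
\item[(S1)] It is locally stable if and only if $(\cX,\Delta+\pi^*G)$ is slc for every snc divisor $G\subset B$ \cite[4.54--4.56]{Kol23}. Local stability is therefore inherited by the normalization, by the normalization of a component of $\lfloor\Delta\rfloor$ with its different, and by a crepant birational model with effective boundary. It is also preserved by base change.
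\item[(S2)] A locally stable family is flat with slc fibers. So $\Delta$ contains no component of a fiber or of the nonnormal locus of a fiber, and the Stein factorization of $\pi$ is \'etale. If $B=\bP^k$ and $\cX$ is normal and irreducible, it follows that the fibers are connected and that the generic fiber is geometrically irreducible.
\item[(S3)] For a stable family over a projective base, $K_{\cX/B}+\Delta$ is nef. If $B$ is a curve, its top self-intersection vanishes if and only if the family is isotrivial \cite{Fuj18,PX17}.
\end{enumerate}
Here and below, \emph{isotrivial} means that all fibers are isomorphic as pairs.

\section{The Baily--Borel compactification}\label{sec:bb}

The following local statement implies Theorem~\ref{thm:bb}. The point is that the Baily--Borel boundary has codimension $n-1$, while a simple elliptic singularity persists in codimension at most $9$.

\begin{proposition}\label{prop:bb}
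Let $J$ be as in \textup{(E)}, and let $p\in\overline{F'}{}^{\rm BB}$ be a point of the modular curve of $J$. Then $\phi_R$ is not regular at $p$, for any polarizing divisor $R$.
\end{proposition}
\begin{proof}
Suppose that it is. Then a finite cover $(Z,0)$ of an analytic neighborhood of $p$ carries a family of stable pairs extending the given one. Let $X_0$ be its central fiber.

Lift $E_6\subset J^\perp/J$ to a sublattice $E_6\subset J^\perp$. The image of $\bD\cap E_6^\perp$ has $p$ in its closure. Each surface with a period in $E_6^\perp$ has a singular point whose vanishing lattice contains this $E_6$, so the point is of type $E_6$, $E_7$ or $E_8$. Let $x\in X_0$ be a limit of such points. By (II) and the list of Gorenstein slc singularities \cite[4.21]{KSB88}, $x$ is an $ADE$ point, a double normal crossing, a pinch point, or a simple elliptic point.

The isolated singularities on a small deformation of $uv=0$ or $u^2=v^2w$ are of types $A$ and $D$. This excludes the second and the third cases.

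If $x$ were an $ADE$ point, its vanishing cycles would form a finite set preserved by the monodromy of the family over $Z$. This monodromy contains a subgroup of finite index in the unipotent radical of the stabilizer of $J$. The radical sends a root $\beta\in E_6$ to $\beta+(\beta\cdot v)j$, for $j\in J$ and $v\in J^\perp$. So $\beta$ has an infinite orbit, and the first case is excluded too.

Thus $x$ is simple elliptic, say of degree $\delta$. By openness of versality it has a smoothing whose Milnor lattice contains $E_6$. This lattice has rank $11-\delta$ and a radical of rank $2$ \cite{LW86}. So $\delta\le3$, and $x$ is one of the hypersurface singularities $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$. The base of its miniversal deformation is smooth of dimension $11-\delta$, and the singularity stays simple elliptic along a smooth curve in it \cite{Sai74}. The preimage of this curve in $Z$ contains $0$ and is defined by $10-\delta\le9$ equations. By (I) it lies over the boundary, which has dimension $1$. Hence $n\le10$, a contradiction.
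\end{proof}

\section{Anticanonical pairs over a projective space}\label{sec:rigid}

\subsection{Maximal families}

\begin{definition}
A \emph{maximal pair} $(V,D)$ is a normal projective surface with a reduced divisor $D\sim-K_V$, which is crepant birational to a smooth rational surface with an anticanonical cycle.

A \emph{maximal family} is a stable family of surfaces $\pi\colon(\cV,\cD+\epsilon\cR)\to\bP^k$ such that $\cV$ is normal and irreducible, $\cD$ is reduced, $K_\cV+\cD$ is the pullback of a line bundle on $\bP^k$, and every component of the normalization of every fiber of $(\cV,\cD)$ is a maximal pair. It is \emph{split} if the Galois group of $\bC(\bP^k)$ acts trivially on the numerical classes of Weil divisors on the geometric generic fiber.
\end{definition}

We allow $D=0$, in which case $V$ has a cusp. If $V$ is klt then $D$ is a cycle of rational curves. We write $H$ for the pullback of the hyperplane class, and we keep the symbol $\cR$ for pullbacks of $\cR$.

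\begin{proposition}\label{prop:rigid}
A split maximal family over $\bP^k$, $k\ge4$, is isotrivial.
\end{proposition}

A fiber can degenerate in two ways. It can acquire a new lc center, or its singularity at an existing lc center can jump. We rule out the first over a general plane in $\bP^k$, and then the second over a general line in that plane.

\subsection{The boundary}

Take a $\bQ$-factorial dlt modification $\cV'$ of $(\cV,\cD)$, and let $\mu\colon\wV\to\cV$ be the relative canonical model of the klt variety $\cV'$ \cite{BCHM}; the same model is used in \cite{PX17}. Write
\[
K_{\wV}+\Delta=\mu^*(K_\cV+\cD).
\]
Then $\wV$ is klt, $\Delta$ is reduced and $\bQ$-Cartier, and $-\Delta$ is $\mu$-ample. So $\mu$ is an isomorphism outside of $\Delta$, and $\Delta$ is the preimage of the non-klt locus of $(\cV,\cD)$. By (S1), both $(\wV,\Delta+\epsilon\cR)$ and $\wV$ are locally stable over $\bP^k$.

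\begin{definition}
A \emph{family of chains} over a smooth variety $S$ is a locally stable family of curves $(\cW,\cZ+\epsilon\cR)\to S$ such that $K_\cW+\cZ$ is numerically trivial on the fibers and the general fiber of $(\cW,\cZ)$ is $(\bP^1,0+\infty)$.
\end{definition}

Its fibers are chains of smooth rational curves with a point of $\cZ$ at each end. The divisor $\cZ$ is an \'etale double cover of $S$, and $\cR$ is disjoint from $\cZ$ and from the nodes of the fibers.

The normalization of a component of $\Delta$ is a family of chains over $\bP^k$, and there $\cZ$ consists of two sections. By adjunction, $K_{\cV/\bP^k}+\cD$ has degree zero on them. Therefore
\begin{equation}\label{eq:K}
K_\cV+\cD\sim-(k+1)H,
\end{equation}
and $\cR$ is nef by (S3).

\subsection{A vanishing argument}

The next lemma is the usual combination of a vanishing theorem with Castelnuovo--Mumford regularity on the base, as in \cite{Kol86}.

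\begin{lemma}\label{lem:vanishing}
Let $\pi\colon(\cV,\cD+\epsilon\cR)\to\bP^k$ be a stable family of curves or surfaces, with $\cV$ normal and irreducible and with $K_\cV+\cD\equiv-(k+1)H$. If it is not isotrivial, then for large and divisible $m$ the base locus of $|m\cR-H|$ lies in the non-klt locus of $(\cV,\cD)$.
\end{lemma}
\begin{proof}
Let $\cI$ be the multiplier ideal of $(\cV,\cD)$. The divisor $\cR$ is nef and $\pi$-ample. By Nadel vanishing \cite[9.4.17]{Laz04},
\begin{equation}\label{eq:nadel}
H^i\big(\cV,\cI(m\cR-tH)\big)=0\quad\text{for } i>0
\end{equation}
if $t\le k$, and also for $t=k+1$ if $\cR$ is big.

Suppose that $\cR$ is big. For $m\gg0$ the sheaf $\cI(m\cR-H)$ is $\pi$-generated and has no higher direct images. By \eqref{eq:nadel} its pushforward is $0$-regular, hence globally generated. This gives the statement.

We show that $\cR$ is big by induction on $k$. For $k=1$ this is (S3). For $k>1$, the family stays non-isotrivial over a general hyperplane, and $\cI$ restricts to the multiplier ideal of this subfamily. By induction and the previous paragraph, the restriction of $\cI(m\cR-H)$ has a nonzero section. It lifts to $\cV$ by \eqref{eq:nadel} with $t=2$. Since $\cR+H$ is ample, $\cR$ is big.
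\end{proof}

\begin{lemma}\label{lem:chains}
Let $S\to\bP^k$ be a generically finite morphism from a smooth projective variety of dimension at least $2$, and let $(\cW,\cZ+\epsilon\cR)\to S$ be a family of chains with $\cR$ relatively ample. Then $|m\cR-H|$ has a base point outside of $\cZ$, for every $m$.
\end{lemma}
\begin{proof}
Otherwise every complete curve which is not in $\cZ$ and has $\cR$-degree $0$ is contracted in $\bP^k$. So the nodes of the fibers have finite image in $\bP^k$. Choose a smooth complete curve $C\to S$ which is nonconstant in $\bP^k$, avoids this finite set, and splits the cover $\cZ$. Then $\cW_C$ is a $\bP^1$-bundle with two disjoint sections. They are numerically equivalent, because both have $\cR$-degree $0$. So $\cW_C=\bP^1\times C$, and all the curves $\{z\}\times C$ have $\cR$-degree $0$. This is a contradiction.
\end{proof}

\emph{For the rest of this section, we assume that the family in Proposition~\ref{prop:rigid} is not isotrivial.} By Lemma~\ref{lem:vanishing} we can fix $m$ such that
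\begin{equation}\label{eq:bpf}
|m\cR-H|\ \text{has no base points on }\wV\setminus\Delta.
\end{equation}

\begin{lemma}\label{lem:klt}
\textup{(1)} The normalization of each component of $\cD$ is a $\bP^1$-bundle over $\bP^k$.

\textup{(2)} The closed set of $b\in\bP^k$ for which $\wV_b$ is not klt has dimension at most $1$.
\end{lemma}
\begin{proof}
(1) This normalization is a stable family of chains, with non-klt locus $\cZ$. By \eqref{eq:K} and Lemmas~\ref{lem:vanishing} and \ref{lem:chains}, it is isotrivial.

(2) Suppose that a smooth projective surface $S$ maps generically finitely to this set. If the general fiber of $\wV_S$ is not normal, let $\cW$ be the normalization of a component of the conductor on the normalization of $\wV_S$. The components of the fibers are maximal pairs. So, after an \'etale cover of $S$, the variety $\cW$ with its different $\cZ$ is a family of chains. Since $\Delta$ is $\bQ$-Cartier, its pullback is a summand of $\cZ$. In particular $\mu$ contracts no component of a fiber of $\cW$, and $\cR$ is relatively ample. Now \eqref{eq:bpf} contradicts Lemma~\ref{lem:chains}.

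If the general fiber is normal, it has an isolated non-klt point. Over a general curve $C\subset S$, these points form a curve $Z$ which is an lc center of $\wV_C$. For each $c\in C$, the points of $Z\cap\wV_c$ are lc centers of $(\wV_C,\wV_c)$. This pair stays lc after adding $\Delta+\epsilon\cR$, so $Z$ is disjoint from $\Delta$ and $\cR$. Then $(m\cR-H)\cdot Z<0$, contrary to \eqref{eq:bpf}.
\end{proof}

\subsection{Restriction to a plane}

Since $k\ge4$, the fibers of $\wV$ over a general plane $S\subset\bP^k$ are all klt. Let $\cY\to\wV_S$ be a small $\bQ$-factorialization \cite[1.4.3]{BCHM}. We again write $\Delta$ for the boundary, and $(Y_b,\Delta_b)$ for the fibers. Let $\Lambda$ be the rational N\'eron--Severi space of the geometric generic fiber, with its intersection form.

\begin{lemma}\label{lem:lattice}
For every $b\in S$ the following hold.
\begin{enumerate}
\item $Y_b$ is klt and $(Y_b,\Delta_b)$ is a maximal pair.
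\item $K_{Y_b}\cdot C\ge0$ for every curve $C\subset Y_b$ with $\cR\cdot C=0$.
\item Restriction of divisors from $\cY$ induces an isometry $\Lambda\simeq N^1(Y_b)_\bQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell\subset S$ be a general line through $b$. The pair $(\wV_\ell,\wV_b)$ is plt by inversion of adjunction. Hence its crepant pullback $(\cY_\ell,Y_b)$ is plt, and $Y_b$ has no exceptional components. This gives (1). A curve as in (2) is contracted in $\cV$, and $K_\cY$ is nef over $\cV$.

The family is split, and the components of $\Delta$ have geometrically irreducible generic fibers. So $\Pic(\cY)_\bQ\to\Lambda$ is onto. Intersection numbers on the fibers are constant. It therefore suffices to show that $\dim N^1(Y_b)\le\dim\Lambda$. The surface $Y_b$ is rational with rational singularities, so $H^2(\cO_{Y_b})=0$. Its line bundles thus extend to the nearby fibers, with the same intersection numbers.
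\end{proof}

By (3), a curve $C$ in any fiber has a class $[C]\in\Lambda$. This class depends only on the numerical class of $C$ in $\cY$. For curves in the same fiber, the product of the classes is the intersection number on that fiber.

\subsection{Breaks of the boundary}

Write $\Delta=\Delta_1+\dots+\Delta_\nu$ in the cyclic order of the generic fiber. The normalization $\cW_j$ of $\Delta_j$ is a family of chains over $S$. We denote its two sections by $Z_{j-1}$ and $Z_j$, with indices modulo $\nu$. The sections $Z_j\subset\cW_j$ and $Z_j\subset\cW_{j+1}$ have the same image in $\cY$. The cycle $\Delta_b$ consists of the chains $\cW_{j,b}$ joined end to end.

\begin{definition}
A \emph{break} over $b\in S$ is a node $p$ of one of the chains $\cW_{j,b}$.
\end{definition}

A break $p$ divides its chain into an initial part $C_p^-$ and a final part $C_p^+$. By Lemma~\ref{lem:klt}(1), at most one component of the chain has positive $\cR$-degree. Put $C_p=C_p^-$ if $\cR\cdot C_p^-=0$, and $C_p=-C_p^+$ otherwise. Then $C_p$ is supported on curves of $\cR$-degree $0$.

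Let $f_j\in\Lambda$ be the class of a fiber of $\cW_j$, and let $\Lambda_0$ be spanned by the $f_j$ of $\cR$-degree $0$. It is negative definite by the Hodge index theorem. Define $\theta_p$ to be the orthogonal projection of $[C_p]$ to $\Lambda_0^\perp$.

\begin{lemma}\label{lem:sign}
For any breaks $p,q$ over the same point $b$, one has $\theta_p^2<0$ and $\theta_p\cdot\theta_q\le0$.
\end{lemma}
\begin{proof}
Let $C_1,\dots,C_l$ be the components of $\Delta_b$ in cyclic order. Let $A$ be the space of real combinations $a=\sum a_iC_i$ with $a_i=0$ whenever $\cR\cdot C_i>0$. On $A$ the form
\[
\|a\|^2:=-a\cdot a=\sum_i c_i(a_i-a_{i+1})^2+\sum_i\kappa_ia_i^2
\]
is positive definite. Here $c_i>0$ is the local intersection number at the $i$-th node, and $\kappa_i=-\Delta_b\cdot C_i=K_{Y_b}\cdot C_i$. By Lemma~\ref{lem:lattice}(2), $\kappa_i\ge0$ for all the terms that can be nonzero.

For a break $q$ between $C_i$ and $C_{i+1}$, put $\partial_qa=a_i-a_{i+1}$. The common kernel of the $\partial_q$ is $\Lambda_0\otimes\bR$, and $\partial_q\theta_p=\partial_qC_p=\delta_{pq}$. Let $\psi_q\in A$ represent the functional $\partial_q$ for the form $\|\ \|^2$. Then $\{\psi_q\}$ and $\{\theta_q\}$ are dual bases of the orthogonal complement of $\Lambda_0$ in $A$. The inverse of a positive definite matrix with nonpositive off-diagonal entries has nonnegative entries. So it is enough to show that $\partial_q\psi_p\le0$ for $q\ne p$.

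Number the components so that $p$ lies between $C_l$ and $C_1$, and write $a=\psi_p$. We claim that $a_1\le a_2\le\dots\le a_l$. The vector $a$ is the unique minimum of
\[
\tfrac12\|a\|^2-(a_l-a_1),
\]
and $a_l-a_1=\|a\|^2>0$. If $a_1$ and $a_l$ were nonzero of the same sign, we could replace each $a_i$ by $\operatorname{sign}(a_i)\max(|a_i|-t,0)$, with $t=\min(|a_1|,|a_l|)$, without increasing this function. So $a_1\le0\le a_l$. Write $a_i=a_i^+-a_i^-$ for the positive and negative parts, and set
\[
a_i'=\min_{h\ge i}a_h^+-\min_{h\le i}a_h^-.
\]
This sequence is nondecreasing and has the same first and last terms as $a$. It satisfies $|a_i'|\le|a_i|$ and $|a'_{i+1}-a'_i|\le|a_{i+1}-a_i|$. Hence $a'\in A$ is also a minimum, and $a'=a$.
\end{proof}

Let $\ell\subset S$ be a general line. Near a break $p$ over $\ell$, the surface $\cW_j|_\ell$ is given by $uv=t^{e_p}$ with $e_p\ge1$. Comparing degrees on the components of the fibers, we get a numerical equivalence
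\begin{equation}\label{eq:sections}
Z_j-Z_{j-1}\equiv\sum_p e_pC_p+\gamma_jf_j\quad\text{on }\cW_j|_\ell
\end{equation}
for some $\gamma_j\in\bQ$. The sections and the cycles $C_p$ have $\cR$-degree $0$, so $\gamma_j=0$ if $\cR\cdot f_j>0$. We push forward to $\cY$ and sum over $j$. The sections cancel, and
\begin{equation}\label{eq:sum}
\sum_p e_p[C_p]+\sum_j\gamma_jf_j=0\quad\text{in }\Lambda .
\end{equation}

\begin{lemma}\label{lem:nobreaks}
There are no breaks over $\ell$.
\end{lemma}
\begin{proof}
Near a break, $\cW_j$ is given by $uv=g$ for a nonzero function $g$ on $S$. So the breaks form complete curves which are finite over $S$. The class $[C_p]$ is constant along each irreducible curve of breaks. Any two curves in $S=\bP^2$ meet. Hence any two breaks can be moved, without changing their classes, to breaks over a common point. By Lemma~\ref{lem:sign}, $\theta_p^2<0$ and $\theta_p\cdot\theta_q\le0$ for all breaks $p,q$ over $\ell$. But $\sum e_p\theta_p=0$ by \eqref{eq:sum}. Squaring this relation shows that the sum is empty.
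\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}

Suppose first that $\nu\ge2$. The $f_j$ of $\cR$-degree $0$ have a negative definite intersection matrix. By \eqref{eq:sum} and Lemma~\ref{lem:nobreaks}, all the $\gamma_j$ vanish. By \eqref{eq:sections}, $\cW_j|_\ell\simeq\bP^1\times\ell$, and the curves $\{z\}\times\ell$ have the same numerical class $h$ in $\cY$ for all $j$. A general such curve on $\Delta_j$ is disjoint from $\Delta_i$ for $i\ne j$. Since $\nu\ge2$, we obtain
\[
\Delta_i\cdot h=0\ \text{ for all } i,\qquad \cR\cdot h=0,\qquad H\cdot h=1 .
\]
By \eqref{eq:bpf} there is an effective divisor in $|m\cR-H|$ on $\cY$. Remove all the components $\Delta_i$ from it and call the result $G$. Then $G\cdot h=-1$. But as $\ell$ and $z$ vary, the curves of class $h$ cover a dense subset of $\Delta_1\not\subset G$. This is a contradiction.

If $\nu=1$, we extract an lc place $\Delta_2$ of $(\cY,\Delta)$ over the image of $Z_1$ \cite[1.4.3]{BCHM}. This gives a $\bQ$-factorial model $\cY'\to\cY$ with exceptional locus $\Delta_2$, and $(\cY',\Delta_1+\Delta_2)$ is locally stable over $S$. By (S2) each fiber $Y'_b$ is normal and birational to $Y_b$. It is klt, because the boundary is $\bQ$-Cartier. As in Lemma~\ref{lem:lattice}(3),
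\[
\dim N^1(Y_b')\le\dim\Lambda+1=\dim N^1(Y_b)+1 .
\]
So $Y'_b\to Y_b$ contracts a single curve, and there are still no breaks over $\ell$. The previous paragraph now applies to $\cY'$. \qed

\section{Type III strata of simplex type}\label{sec:strata}

\begin{proposition}\label{prop:strata}
Suppose that $\phi_R$ is a morphism on $\overline{F'}{}^{\fF}$. Then it maps every Type III stratum $B_\sigma$ of simplex type and of dimension $k\ge4$ to a point.
\end{proposition}
\begin{proof}
\emph{The family over $\bP^k$.} Let $N'\subset N_\bQ$ be the lattice of translations in $\Gamma'$ at the cusp $I=\bZ e$. The quotient $N'\backslash\bD$ is an open subset of a torus. Let $\cN$ be the interior of its closure in the toric variety of $(N',\fF)$. It contains $B_\sigma$ and maps to $\overline{F'}{}^{\fF}$, hence to $P$.

We claim that this map lifts to the stack $\cP$ near $B_\sigma$, once $N'$ is replaced by a multiple. The argument is the purity lemma of Abramovich and Vistoli \cite{AV02}. A rational section of a projective bundle is regular in codimension $1$, so the lift exists on $N'\backslash\bD$ outside of codimension $2$. Locally $\cP=[Q/G]$ for a finite group $G$, and the pullback of $Q$ is an \'etale $G$-cover. It extends over the subset of codimension $2$. The local fundamental group of the torus at a point of $B_\sigma$ is a subgroup of $N'$. So the cover is trivial near that point after replacing $N'$ by $|G|N'$. The resulting map to $Q$ extends over the boundary, since $\cN$ is normal and $Q\to Q/G$ is finite. Finitely many charts cover $B_\sigma$, and the local lifts glue because $\cP$ is separated.

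We pull back by a finite toric morphism $\bP^k\to B_\sigma$ and get a stable family $(\cX,\epsilon\cR)\to\bP^k$. By (III) and (S1), each component $(\cV,\cD+\epsilon\cR)$ of its normalization is a maximal family.

\smallskip
\emph{The components are split.} Let $(V,D)$ be a general fiber of $(\cV,\cD)$, and let $N^1(V)$ be the space of numerical classes of Weil $\bQ$-divisors, with Mumford's pairing. The Galois group acts on it through a finite group. This group is generated by the monodromy along loops in a small Zariski open subset of the torus of $\bP^k$. Let $g$ be such a loop.

By (S2), $g$ fixes each component $D_j$ of $D$. Let $D^\perp\subset N^1(V)$ be the orthogonal complement of the $D_j$. It is spanned by compact $2$-cycles in the smooth locus of $V\setminus D$. The family over $\cN$ is smooth along such cycles, so we can push them into the nearby K3 surfaces.

Let $\alpha,\beta$ be two such cycles. The monodromy of a translation $\lambda\in N'$ is the exponential of
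\[
x\mapsto(x\cdot\lambda)e-(x\cdot e)\lambda .
\]
The class $\alpha$ is invariant under the local monodromy, that is, for $\lambda$ in the span of $\sigma$. Taking $\lambda^2>0$, we get $\alpha\cdot e=0$. Likewise $\beta\cdot e=0$. The chart $\cN$ is a product along the open orbit of $B_\sigma$, so we can also push the loop $g$ into $N'\backslash\bD$. There it acts by a translation and changes $\alpha$ by a multiple of $e$. Pushing preserves intersection numbers, and therefore $(g\alpha-\alpha)\cdot\beta=0$ on $V$.

Thus $g-1$ maps $N^1(V)$ to $D^\perp$, maps $D^\perp$ to the span of the $D_j$, and kills this span. A unipotent operator of finite order is the identity.

\smallskip
\emph{Conclusion.} By Proposition~\ref{prop:rigid}, every component is isotrivial. So $(K_{\cX/\ell}+\epsilon\cR)^3=0$ over a general line $\ell\subset\bP^k$. By (S3) the map $\bP^k\to P$ contracts $\ell$, and it is constant.
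\end{proof}

\section{The fans}\label{sec:fans}

Assume that $n\ge10$. We work at one $0$-cusp at a time. All choices are made for one representative of each $\Gamma_I$-orbit and then translated. The values of the polarization function on the isotropic rays never change, so the constructions at different cusps are independent. A \emph{wall} is a cone of dimension $n-1$. Two rays are \emph{adjacent} if they span a cone of the fan.

\subsection{Hinges}

\begin{definition}
A \emph{hinge} is a triple of rays $(a;b,c)$ of the fan such that
\begin{enumerate}
\item $a\subset\cC$, and $a$ is adjacent to $b$ and to $c$;
\item no cone contains two different $\Gamma_I$-translates of $a$;
\item the stabilizer of $a$ is trivial, or is generated by a reflection fixing $b$ and $c$.
\end{enumerate}
We call $a$ its \emph{corner} and $b,c$ its \emph{ends}.
\end{definition}

\begin{construction}\label{con:hinges}
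Begin with any projective fan and take its barycentric subdivision. Now the fan is simplicial, and different rays of one cone are inequivalent under $\Gamma_I$. Star subdivisions preserve both properties. In particular the stabilizer of a cone fixes it pointwise. It is trivial for a maximal cone, and trivial or generated by a reflection for a wall.

\emph{Step 1.} Star subdivide every maximal cone into $\sigma_1,\dots,\sigma_n$. Mark all the old walls and the walls $\sigma_i\cap\sigma_{i+1}$ for $1\le i<n$. Each maximal cone now has at most three marked walls. Any two maximal cones are joined by a path crossing only marked walls.

\emph{Step 2.} For each marked wall $w$, choose two of its rays $b_w,c_w$ which lie on all the marked walls of the two maximal cones containing $w$. This excludes at most four rays of $w$. Then go through the orbits of marked walls in some order. Star subdivide at a ray $a_w$ in the relative interior of $w$, and next at a ray $x_w$ in the relative interior of $\langle a_w,b_w,c_w\rangle$. Then $(a_w;b_w,c_w)$ is a hinge.

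\emph{Step 3.} For each orbit of pairs of adjacent rays $x_w,x_{w'}$, choose a maximal cone containing the pair and star subdivide at a ray $a_{ww'}$ in its interior. Then $(a_{ww'};x_w,x_{w'})$ is a hinge.
\end{construction}

Only cones of dimension at least $3$ were subdivided in Steps 2 and 3. So adjacent rays stay adjacent, and all these hinges survive to the end. No corner is an end of a hinge.

\begin{lemma}\label{lem:connected}
The adjacency graph of the rays $x_w$ is connected.
\end{lemma}
\begin{proof}
Let $\sigma$ be a maximal cone after Step 1, let $w$ be the first of its marked walls to be subdivided, and let $w'$ be another one. Subdividing at $a_w$ creates the cone $\langle a_w,w'\rangle$. Since $b_w,c_w\subset w'$, subdividing at $x_w$ creates the cone $\langle x_w,w'\rangle$. This cone is unchanged until $w'$ is subdivided, and then $x_{w'}$ is adjacent to $x_w$. The statement follows from Step 1.
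\end{proof}

\subsection{Splitting a corner}

\begin{lemma}\label{lem:split}
Let $(a;b,c)$ be a hinge of a projective fan. There is an arbitrarily small invariant perturbation of $\varphi$ whose fan has two $4$-dimensional strata $B_\tau$, $B_{\tau'}$ of simplex type with these properties:
\begin{enumerate}
\item the stars of $\tau$ and $\tau'$ consist of simplicial cones;
\item they share a maximal cone which contains $a$ in its interior;
\item the first star contains $b$ and the second contains $c$.
\end{enumerate}
The polyhedron $\Pi$ of \eqref{eq:Pi} changes only near the translates of the facet dual to $a$.
\end{lemma}
\begin{proof}
Denote the facet dual to a ray $v$ by $\Pi_v$. The facet $\Pi_a$ is a polytope of dimension $n-1$, and its translates are disjoint. Choose a rational point $o$ in its relative interior. Choose rational vectors $u_1,\dots,u_n$ parallel to $\Pi_a$, with $\sum u_i=0$ as their only linear relation, such that
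\[
o+u_1,\dots,o+u_4\in\operatorname{relint}(\Pi_a\cap\Pi_b),\qquad
o+u_5,\dots,o+u_8\in\operatorname{relint}(\Pi_a\cap\Pi_c).
\]
If $a$ is fixed by a reflection $s$, then these two faces are $s$-invariant and perpendicular to its mirror. In that case we take $o$ and $u_1,\dots,u_{n-2}$ in the mirror, and $u_n=su_{n-1}$. This is possible since $n-2\ge8$.

Define affine functions $g_i$ on the hyperplane of $\Pi_a$ by $y=o+\sum g_i(y)u_i$ and $\sum g_i=0$. Extend them to $N_\bR$ by orthogonal projection. For a small rational $\eta>0$, replace the inequality of $\Pi_a$ by the $n$ inequalities
\[
y\cdot a-\varphi(a)+\eta g_i(y)\ge0,\qquad i=1,\dots,n,
\]
and do the same for all translates. The average of the new inequalities is the old one. So the polyhedron shrinks, and it changes only near the translates of the compact facet $\Pi_a$. Its normal fan is again a projective fan. The normals $a_1,\dots,a_n$ of the new facets span the maximal cone dual to the vertex $o$, and $a$ is their average.

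Consider the face on which the inequalities $5,\dots,n$ are equalities. As $\eta\to0$ it tends to the simplex with vertices $o,o+u_1,\dots,o+u_4$. This simplex meets no old facet other than $\Pi_a$ and $\Pi_b$, and its four edges at $o$ are transverse to $\Pi_b$. So for small $\eta$ the face is a $4$-simplex. Each of its vertices lies on exactly $n$ facets, and four of them lie on $\Pi_b$. This gives $\tau=\langle a_5,\dots,a_n\rangle$. In the same way we get $\tau'=\langle a_1,\dots,a_4,a_9,\dots,a_n\rangle$.
\end{proof}

\begin{construction}\label{con:fan}
Apply Lemma~\ref{lem:split} in turn to the finitely many orbits of hinges of Construction~\ref{con:hinges}. If the perturbations are small, then the remaining hinges persist. The simplices already made do not meet the facets of the remaining corners, so they persist too. Finally, star subdivide all nonsimplicial cones, in the order of decreasing dimension, at rays fixed by their stabilizers. This does not affect the simplicial cones. We denote the resulting projective simplicial fan by $\fF$.
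\end{construction}

\begin{proposition}\label{prop:convex}
Let $\psi$ be a convex function which is linear on each cone of $\fF$. Suppose that it is linear on the star of every cone whose stratum is $4$-dimensional and of simplex type. Then $\psi$ is linear.
\end{proposition}
\begin{proof}
If a convex function equals a linear function on a set with nonempty interior, then they are equal on the convex hull of that set. So for each hinge $h=(a;b,c)$, Lemma~\ref{lem:split} shows that $\psi$ equals a single linear function $\psi_h$ on the convex hull $K_h$ of the two stars. The cone $K_h$ contains $b$ and $c$, and it has $a$ in its interior. Hence its interior contains the relative interior of $\langle a,b,c\rangle$.

In particular, $x_w$ is in the interior of $K_h$ for $h=(a_w;b_w,c_w)$. If $h'$ is a hinge with the end $x_w$, then the interiors of $K_h$ and $K_{h'}$ meet, and $\psi_h=\psi_{h'}$. By Step 3 and Lemma~\ref{lem:connected}, all the $\psi_h$ are equal. So $\psi$ is linear on the convex hull of a nonempty $\Gamma_I$-invariant subset of $\cC$. This hull is all of $\cC$, because $\Gamma_I$ has finite covolume.
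\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Perform Construction~\ref{con:fan} at every $0$-cusp of $F$. Suppose that for some $\Gamma'$, $L$ and $R$ the map $\phi_R\colon\overline{F'}{}^{\fF}\to P$ is a morphism. Pull back an ample line bundle from $P$. At any $0$-cusp, let $d_w\ge0$ be its degree on the toric curve $B_w$ of a wall $w$.

A cone of codimension $2$ defines a complete toric surface, and the line bundle restricts to it. So the numbers $d_w$ satisfy the balancing condition around every such cone. Since $\cC$ is simply connected, there is a piecewise linear function $\psi$ with the bend $d_w$ along each wall $w$. It is convex. By Proposition~\ref{prop:strata} it satisfies the assumption of Proposition~\ref{prop:convex}. Hence all the $d_w$ vanish, and $\phi_R$ contracts every Type III stratum.

The morphism $\overline{F'}{}^{\fF}\to\overline{F'}{}^{\rm BB}$ is proper and birational with a normal target, and we have shown that $\phi_R$ is constant on its fibers over the $0$-cusps. By the rigidity lemma, $\phi_R$ descends to a neighborhood of the $0$-cusps in $\overline{F'}{}^{\rm BB}$. This neighborhood meets the modular curve of $J$, which contradicts Proposition~\ref{prop:bb}. \qed

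\begin{remark}
A larger coefficient does not help. If the general pair $(X,cR)$ is klt for some $c>\epsilon$, then the normalized compactification for $c$ maps to the one for $\epsilon$ by the reduction morphism of \cite{ABIP}. So $\oF^\fF$ does not map to it either.
\end{remark}

\section{Example. $M=U\oplus E_8$}\label{sec:example}

This is the $2$-elementary lattice $(10,0,0)$. One has $T=U^2\oplus E_8$ and $n=10$, and $J^\perp/J=E_8$ contains $E_6$. The surfaces are the closures in $\bP(1,6,14,21)$ of
\[
y^2=x^3+(a_4t^4+\dots+a_0)x+(t^7+b_5t^5+\dots+b_0),
\]
where $t,x,y$ have the weights $6,14,21$. By Looijenga \cite{Loo84}, the weighted projective space of the coefficients $(a_i,b_j)$ is $\oF^{\rm BB}$.

If the coefficients are not all zero, the affine surface has only $ADE$, simple elliptic and cusp singularities. Along the curve at infinity there are only $ADE$ singularities. Take for $R$ a Cartier multiple of this curve. It is ample and contains no lc centers, so all the pairs $(X,\epsilon R)$ are stable. Thus $\oF^{\rm BB}$ carries stable pairs, and so does every toroidal compactification of $F$. The inequality $n\ge11$ in (E) cannot be weakened.

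\end{document}
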